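\documentclass[pra,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcsech}{arcsech}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\sh}{\mathsf{s}}

\begin{document}

\title{Square-root scaling in the chain length for translation invariant
matrix product states with periodic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an algorithm for the energy and the energy gradient of a translation
invariant matrix product state (MPS) with real symmetric matrices of size $D$
on a ring of $N$ sites. Its leading cost is $r\sqrt N D^3$ up to a logarithm,
whatever the correlation length. It has a proven error bound, and a number
$r$ that depends only on the requested accuracy suffices for every tensor.
Earlier methods with cubic cost in $D$ carry a factor of order $N$ at
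criticality and rely on a low-rank environment. We also prove that such an
MPS can be truncated on the ring, keeping translation invariance, with an
infidelity of at most $3N$ times a discarded weight. For the critical quantum
Ising ring we deduce that $D=N^{1/\kappa+o(1)}$, with
$1/\kappa=1/12+1/\sqrt6$, is enough for any fixed fidelity, and that the
environment rank of the resulting MPS does not grow with $N$. Its gradient
can be evaluated to any inverse polynomial accuracy in $O(N^{1.98})$
operations.
\end{abstract}

\maketitle

\section{Introduction}

Matrix product states (MPS) with periodic boundary conditions (PBC) are a
natural tool for the finite-size scaling of critical spin chains, because a
ring has no boundary corrections and can be translation invariant (TI). The
price is a more expensive contraction. For $N$ sites and bond dimension $D$,
the direct method takes $O(ND^5)$ operations~\cite{vpc}, and this is the cost
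of the periodic uniform MPS used to extract conformal data~\cite{zmv}.
Pippan, White and Evertz~\cite{pwe} replaced long products of transfer
matrices by matrices of low rank $n$ and obtained $O(NnD^3)$ per sweep. The
recent Ring-DMRG of Jeannin, Chessari and von Delft~\cite{jcd} has the same
scaling, and its authors find numerically that $n$ does not grow with $N$ at
criticality.

Pirvu, Verstraete and Vidal~\cite{pvv} used a single real symmetric tensor
for all sites and computed the energy gradient in $O(mnD^3)+O(n^2D^3)$
operations. Here segments shorter than $m$ are contracted site by site, and
longer ones are projected on $n$ eigenvectors of the transfer matrix. This
removes the factor $N$ if the correlation length is short. In a critical
ring the leading eigenvalues differ by amounts of order $1/N$. An
$n$ that is adequate for the whole ring is then adequate only for segments
that cover a finite fraction of it, so the factor $N$ returns through $m$.
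Both parameters have to be found by a scan, and Ref.~\cite{pvv} left open how
the cost depends on $N$ and $D$. Later simulations~\cite{pvvt} showed that
the overlap with the ground state becomes large when $D$ exceeds about
$N^{1/\kappa}$, where $\kappa=6/[c(1+\sqrt{12/c})]$ is the
finite-entanglement exponent of Ref.~\cite{pmtm} and $c$ is the central
charge.

Two things are therefore missing for critical rings. The \emph{first} is a
contraction that avoids the factor $N$ and whose error is controlled. We will
reduce this factor to $\sqrt N$ times a logarithm. All $N$ terms of the
gradient can be expressed through one power of the transfer matrix and one
derivative of that power, and a short Chebyshev recurrence produces both.
Eigenvectors that are not kept will be sampled instead of discarded, which
makes the method valid for any spectrum. The numerical ingredients are known:
the low-degree approximation of monomials~\cite{nr,sv}, its combination with
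stochastic traces~\cite{hmas,dsa}, and randomized deflation~\cite{hmt,mmmw}.
Krylov evaluation of functions of the transfer matrix has also been used for
infinite MPS~\cite{yang,yc}. What we add is their application to the full
gradient on a ring, with an error bound that contains no power of $D$.

The \emph{second} is a proof that the TI ansatz works with small $D$ and $n$.
Polynomial bond dimensions are known to suffice for critical free
fermions~\cite{vc,frc,ct}. These results rest on successive Schmidt
truncations and give site-dependent tensors, and the standard conversion to
TI form multiplies $D$ by $N$~\cite{pgvwc}. Schmidt truncation cannot be
applied directly to a ring, which has no canonical form~\cite{jcd}. We will
prove a ring analogue of the truncation bound of Verstraete and
Cirac~\cite{vc} for symmetric tensors. For the critical Ising ring it yields
the exponent observed in Ref.~\cite{pvvt} as an upper bound, together with an
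$N$-independent environment rank like the one observed in Ref.~\cite{jcd}.

Sect.~\ref{sec:overview} fixes the notation and states the three results.
The algorithm is derived in Sect.~\ref{sec:algorithm} and the truncation
bound in Sect.~\ref{sec:truncation}. Sect.~\ref{sec:critical} treats the
critical Ising ring, and Sect.~\ref{sec:conclusions} discusses what remains
open.

\section{Overview}
\label{sec:overview}

We work with the ansatz of Ref.~\cite{pvv},
\begin{equation}
|\psi(A)\rangle=\sum_{i_1,\dots,i_N=1}^{d}
\tr(A_{i_1}\cdots A_{i_N})\,|i_1\dots i_N\rangle ,
\end{equation}
where the $A_i$ are real symmetric $D\times D$ matrices, not all zero. The
local dimension $d$ is fixed and $N\ge12$ is even. The Hamiltonian is
$H=\sum_j h_{j,j+1}$ with $h$ real symmetric and $\|h\|\le1$. The transfer
matrix
\begin{equation}
T=\sum_i A_i\otimes A_i
\end{equation}
is symmetric and can be applied to a vector in $O(D^3)$ operations. We order
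its eigenvalues as $|\lambda_1|\ge|\lambda_2|\ge\dots$, write
$Z=\langle\psi|\psi\rangle=\tr T^N$, and denote the energy density by
$\E=\langle\psi|h_{1,2}|\psi\rangle/Z$. The weight omitted when $r$
eigenvectors are kept is
\begin{equation}
\omega(r)=\sum_{a>r}\lambda_a^{N-2}\Big/\sum_a\lambda_a^{N-2}\le1 .
\end{equation}

We write $\|X\|$ for the operator norm, $\|X\|_p^p$ for the sum of the $p$th
powers of the singular values, and $|\cdot|$ for the Euclidean norm of a
vector or tensor. The fidelity of two states is the squared modulus of their
normalized overlap. The letter $C$ stands for constants that depend at most
on $d$. Costs are numbers of arithmetic operations in exact arithmetic, with
access to Gaussian random numbers.

\medskip\noindent\textbf{Result 1 (energy and gradient).}
\emph{Let $D\le d^N$, let $\eta>0$ be smaller than a constant depending on
$d$, and let $r\ge2$ satisfy $\omega(r)\le r\eta^2$. With probability at
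least $0.9$, the algorithm of Sect.~\ref{sec:algorithm} rescales $A$ so that
$1-1/N\le\|T\|\le1$ and returns estimates for the rescaled tensor with}
\begin{equation}\label{eq:error}
|\hat\E-\E|\le C\eta,\qquad |\hat G-\nabla\E|\le CN\eta .
\end{equation}
\emph{The number of operations is}
\begin{equation}\label{eq:cost}
O\big(r\sqrt N\,\ln(ND/\eta)\,D^3+r^2D^2\big).
\end{equation}

The choice $r=\lceil\eta^{-2}\rceil$ is allowed for every tensor. If $n\ge2$
eigenvectors leave a weight below $\eta^2$, one may take $r=n$, and high
precision is then cheap. The factor $N$ in (\ref{eq:error}) reflects that $A$
occurs $N$ times in the state, so that $\nabla\E$ is a sum of $N$ terms.

\medskip\noindent\textbf{Result 2 (truncation on the ring).}
\emph{Let $A$ be real symmetric, of any bond dimension, and let
$\rho=\tr_2(T^N)/Z$ be the partial trace over the second tensor factor. Let
$\Pi$ project on the $D$ leading eigenvectors of $\rho$, put
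$\delta=\tr[\rho(1-\Pi)]$, and assume $6N\delta<1$. Then the TI MPS with
matrices $A_i'=\Pi A_i\Pi$ has fidelity at least $1-3N\delta$ with
$\psi(A)$, and its omitted weight satisfies}
\begin{equation}\label{eq:omegaprime}
\omega'(r)\le\frac1{1-6N\delta}\sum_{a>r}(\lambda_a/\lambda_1)^{N-2}.
\end{equation}

\medskip\noindent\textbf{Result 3 (critical Ising ring).}
\emph{Let $H_{IS}=-\sum_j(\sigma^z_j\sigma^z_{j+1}+\sigma^x_j)$,
$0<\epsilon<1$ and $\theta=1+\ln(1/\epsilon)$. There is a real symmetric TI
MPS whose fidelity with the ground state is at least $1-\epsilon$ and whose
bond dimension is at most $(N/\epsilon)^C$. For fixed $\epsilon$ and
$N\to\infty$,}
\begin{equation}\label{eq:D}
D\le N^{1/\kappa+o(1)},\qquad
\frac1\kappa=\frac1{12}+\frac1{\sqrt6}=0.4915\ldots
\end{equation}
\emph{For every $\eta\in[e^{-N},1)$ this MPS has $\omega(r)\le\eta^2$ for
some}
\begin{equation}\label{eq:r}
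2\le r\le\exp\Big(C\theta+C\sqrt{\theta\ln(1/\eta)}\Big).
\end{equation}

Together, Results 1 and 3 express the cost as a power of $N$. For fixed
$\epsilon$ and any inverse polynomial $\eta$ we have $r=N^{o(1)}$, so one
gradient of this MPS costs
\begin{equation}\label{eq:total}
N^{1/2+3/\kappa+o(1)}=O(N^{1.98}).
\end{equation}
At $D=N^{1/\kappa}$ the exponent in (\ref{eq:total}) is $1.97$, while $ND^3$
has exponent $2.47$ and $ND^5$ has exponent $3.46$.

\section{The algorithm}
\label{sec:algorithm}

The first step is the normalization. For a positive semidefinite matrix of
order $D^2$, $k$ Lanczos steps from a random unit vector give the largest
eigenvalue to relative accuracy $x$, except with probability
$1.648\,De^{-\sqrt x(2k-1)}$~\cite{kw}. We apply this to $T^2$ with $x$ a
small multiple of $1/N$, and locate the Ritz value by bisection. After
$O(\sqrt N\ln(2D))$ applications of $T$ we can rescale $A$ so that
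$1-1/N\le\|T\|\le1$, with probability $0.99$. We assume this from now on.

Three consequences will be used. First, $Z\ge(1-1/N)^N\ge1/4$. Second,
$\|A_i\|\le1$, since
$(x^TA_ix)^2\le(x\otimes x)^TT(x\otimes x)$ for every unit vector $x$.
Third, H\"older's inequality and $D\le d^N$ give
\begin{equation}\label{eq:holder}
\tr T^{N-q}\le D^{2q/N}Z^{1-q/N}\le CZ,\qquad q=2,4 .
\end{equation}

\subsection{Reduction to two half chains}

The state $\psi(A)$ is reflection invariant for all symmetric $A$. We may
therefore average $h$ over the exchange of its two sites without changing
$\E$. For a variation $B=(B_1,\dots,B_d)$ with symmetric $B_i$ we define
\begin{equation}
T_h=\sum h_{ij,kl}\,A_iA_j\otimes A_kA_l,\qquad
T_B=\sum B_i\otimes A_i,\qquad
T_{h,B}=\sum h_{ij,kl}\,(B_iA_j+A_iB_j)\otimes A_kA_l .
\end{equation}
The matrices $T_h$ and $T_B$ are symmetric, $\|T_h\|\le C$, and
$\|T_B\|,\|T_{h,B}\|\le C|B|$. With $M=N/2-1$ we introduce the two half
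chains
\begin{equation}
V=T^M,\qquad
U=\sum_{j=0}^{M-1}T^jT_hT^{M-1-j}=\frac{d}{ds}(T+sT_h)^M\Big|_{s=0}.
\end{equation}
Both are symmetric. Writing $W=Z\E$, we claim that
\begin{equation}\label{eq:traces}
\begin{aligned}
Z&=\tr(VT^2V), &\partial_BZ&=2N\tr(VT_BTV),\\
W&=\tr(VT_hV), &\partial_BW&=2\tr(VT_{h,B}V)+4\tr(UT_BV).
\end{aligned}
\end{equation}
The left column is the usual contraction. In the right column, varying the
bra or the ket gives the same contribution, because $T$ and $T_h$ commute
with the exchange of the two tensor factors. This accounts for one factor
$2$ in each term. For the last term, let $\dot T$ and $\dot V$ be the
variations of $T$ and $V$. Transposition and cyclicity of the trace give
\begin{equation}
\tr[T_h(\dot VV+V\dot V)]=2\tr(T_h\dot VV)
=2\sum_{j=0}^{M-1}\tr(\dot T\,V\,T^{M-1-j}T_hT^j)=2\tr(U\dot TV),
\end{equation}
which proves the claim. The gradient follows from
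$\nabla\E=(\nabla W-\E\nabla Z)/Z$.

Every trace in (\ref{eq:traces}) has the form $\tr(YOV)$, where $Y$ is $V$ or
$U$ and $O$ involves at most two sites. The short segments that are treated
one at a time in Ref.~\cite{pvv} are all contained in $U$. H\"older's
inequality for Schatten norms bounds each of the $M$ terms of $U$ by
$\|T_h\|(\tr T^{N-4})^{1/2}$ in the norm $\|\cdot\|_2$. With
(\ref{eq:holder}) we obtain
\begin{equation}\label{eq:UV}
\|V\|_2\le C\sqrt Z,\qquad \|U\|_2\le CN\sqrt Z .
\end{equation}

\subsection{Computation of the half chains}

Let $\mathcal T_k$ be the Chebyshev polynomials and $S_M$ a sum of $M$
independent random signs. The identity
$2x\mathcal T_k=\mathcal T_{k+1}+\mathcal T_{|k-1|}$ gives
$x^M=\sum_k\Pr(|S_M|=k)\,\mathcal T_k(x)$~\cite{nr,sv}. Put $\zeta=\eta/(ND)$
and keep only the terms with
\begin{equation}
k\le k_0=\min\big\{M,\lceil\sqrt{2M\ln(2/\zeta)}\,\rceil\big\}.
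\end{equation}
By Hoeffding's inequality the remaining probability is at most $\zeta$. We
rescale the retained coefficients to have sum one, which allows them to be
computed from ratios of binomial coefficients in $O(k_0)$ steps. Call the
resulting polynomial $p=\sum_kp_k\mathcal T_k$. Its coefficients differ from
the exact ones by at most $2\zeta$ in total. On $[-1,1]$ we have
$|\mathcal T_k|\le1$ and $|\mathcal T_k'|\le k^2$, so that
\begin{equation}
|p(x)-x^M|\le2\zeta,\qquad |p'(x)-Mx^{M-1}|\le2M^2\zeta .
\end{equation}

We replace $V$ and $U$ by the symmetric matrices $\tilde V=p(T)$ and
$\tilde U=\frac d{ds}p(T+sT_h)|_{s=0}$. In the eigenbasis of $T$, the entry
$(\tilde U-U)_{ab}$ equals $(T_h)_{ab}$ times the divided difference of
$p(x)-x^M$ at $\lambda_a,\lambda_b$. Since $\|T_h\|_2\le CD$ and $Z\ge1/4$,
\begin{equation}\label{eq:polyerror}
\|\tilde V-V\|_2\le2D\zeta\le C\eta\sqrt Z,\qquad
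\|\tilde U-U\|_2\le CM^2D\zeta\le CN\eta\sqrt Z .
\end{equation}

To apply both matrices to a vector $x$, we start from $x_0=x$, $x_1=Tx$,
$y_0=0$, $y_1=T_hx$ and iterate
\begin{equation}\label{eq:recurrence}
x_{k+1}=2Tx_k-x_{k-1},\qquad y_{k+1}=2Ty_k+2T_hx_k-y_{k-1}.
\end{equation}
The second recurrence is the derivative of the first. Hence
$\tilde Vx=\sum_kp_kx_k$ and $\tilde Ux=\sum_kp_ky_k$, at a cost
$O(k_0D^3)$.

\subsection{Computation of the traces}

If $2r>D^2$ we take the traces exactly in a full basis. Otherwise we apply
$\tilde V$ to $2r$ independent standard Gaussian vectors and orthonormalize
the results. Let $q_a$ be the vectors obtained and $P$ the projector on their
span. Theorem 10.5 of Ref.~\cite{hmt}, with target rank and oversampling both
equal to $r$, states that the mean of $\|(1-P)\tilde V\|_2$ is at most
$\sqrt3$ times the $\|\cdot\|_2$ distance from $\tilde V$ to the matrices of
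rank $r$. By (\ref{eq:holder}) and (\ref{eq:polyerror}),
\begin{equation}\label{eq:deflation}
\mathbb E\,\|\tilde V(1-P)\|_2\le C\sqrt Z\big(\sqrt{\omega(r)}+\eta\big).
\end{equation}
Following Ref.~\cite{mmmw}, we draw $r$ new Gaussian vectors, project them
with $1-P$, call the results $g_b$, and estimate $\tr(YOV)$ by
\begin{equation}\label{eq:estimator}
\sum_a(\tilde Yq_a)^TO\,\tilde Vq_a
+\frac1r\sum_{b=1}^r(\tilde Yg_b)^TO\,\tilde Vg_b .
\end{equation}
When $O=O_B$ depends linearly on $B$, each term is a linear function of $B$.
Its coefficient tensor is found with a fixed number of products of
$D\times D$ matrices, followed by symmetrization. All components of the
gradient are thus obtained from the same vectors.

The gradient has of order $D^2$ components, and we must show that their
errors do not add up to a power of $D$. For fixed vectors $y,v$, the linear
function $B\mapsto y^TO_Bv$ has norm at most $C|y||v|$. Apply this to each
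row of a matrix $X_1$ and each column of a matrix $X_2$. For an orthonormal
basis $B_\mu$ of the variations we get
\begin{equation}\label{eq:dimfree}
\sum_\mu\|X_1O_{B_\mu}X_2\|_2^2\le C\|X_1\|_2^2\|X_2\|_2^2 .
\end{equation}
Given $P$, the estimator (\ref{eq:estimator}) has mean
$\tr(\tilde YO\tilde V)$. For a standard Gaussian vector $g$, the variance of
$g^TXg$ is at most $2\|X\|_2^2$. By (\ref{eq:dimfree}), the variances of all
components of the estimator therefore add up to at most
\begin{equation}\label{eq:variance}
\frac Cr\,\|\tilde Y\|_2^2\,\|\tilde V(1-P)\|_2^2 .
\end{equation}
The same bound holds for the scalars $Z$ and $W$. The bias is controlled by
the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bias}
|\tr(\tilde YO_B\tilde V)-\tr(YO_BV)|\le
C|B|\big(\|\tilde Y-Y\|_2\|\tilde V\|_2+\|Y\|_2\|\tilde V-V\|_2\big),
\end{equation}
and likewise for the scalars.

\subsection{Error and total cost}

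We insert (\ref{eq:UV}), (\ref{eq:polyerror}) and (\ref{eq:deflation}) in
(\ref{eq:variance}) and (\ref{eq:bias}), and use $\omega(r)\le r\eta^2$. The
mean errors of $Z$ and $W$ are then at most $C\eta Z$, and those of
$\nabla Z$ and $\nabla W$ are at most $CN\eta Z$. By Markov's inequality all
four bounds hold with probability $0.95$, after enlarging $C$. Moreover
$|W|\le Z$, and $|\nabla Z|,|\nabla W|\le CNZ$ by (\ref{eq:traces}) and
(\ref{eq:UV}). For small $\eta$ the estimate of $Z$ is at least $Z/2$, and
taking quotients gives (\ref{eq:error}).

The recurrence (\ref{eq:recurrence}) is run on at most $5r$ vectors, and the
projections cost $O(r^2D^2)$. Adding the normalization step gives
(\ref{eq:cost}), which completes the proof of Result 1.

\section{Truncation on the ring}
\label{sec:truncation}

For even $N$ the matrix $T^N/Z$ is a density matrix on two virtual spaces,
and $\rho$ is its reduced density matrix. Such matrices select the retained
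states in transfer-matrix DMRG~\cite{nishino}, and a similar partial trace
serves as a preconditioner in Ref.~\cite{jcd}. Here $\rho$ will bound the
error of the physical state.

Let $P$ be any orthogonal projector on the doubled virtual space, $Q=1-P$ and
$\gamma=\tr(QT^N)/Z\le1/3$. We first show that
\begin{equation}\label{eq:compression}
\tr(PTP)^N\ge(1-3\gamma)^NZ .
\end{equation}
In the eigenbasis of $T$, the inequality of arithmetic and geometric means
and $\sum_bQ_{ab}^2=Q_{aa}$ give
\begin{equation}
|\tr(QTQT^{N-1})|\le\sum_{a,b}Q_{ab}^2
\Big(\frac1N\lambda_a^N+\frac{N-1}N\lambda_b^N\Big)=\gamma Z .
\end{equation}
It follows that
\begin{equation}
\tr(PTPT^{N-1})=Z-2\gamma Z+\tr(QTQT^{N-1})\ge(1-3\gamma)Z .
\end{equation}
By H\"older's inequality the left side is at most $\|PTP\|_NZ^{1-1/N}$, and
(\ref{eq:compression}) follows.

Now take $P_1=\Pi\otimes1$ and $P_2=\Pi\otimes\Pi$. Summing over the physical
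indices gives
\begin{equation}
Z_1:=\langle\psi(A')|\psi(A)\rangle=\tr(P_1TP_1)^N,\qquad
Z_2:=\langle\psi(A')|\psi(A')\rangle=\tr(P_2TP_2)^N .
\end{equation}
For $P_1$ we have $\gamma=\delta$. For $P_2$ we have $\gamma\le2\delta$,
because the two partial traces of $T^N$ coincide. Thus
$Z_1\ge(1-3N\delta)Z$ and $Z_2\ge(1-6N\delta)Z>0$.

Multiplying by projectors cannot increase any singular value. Since
$P_2\le P_1$, this implies $Z_2\le Z_1$, and the fidelity is
\begin{equation}
\frac{Z_1^2}{ZZ_2}\ge\frac{Z_1}Z\ge1-3N\delta .
\end{equation}
For the same reason the numerator of $\omega'(r)$ is at most
$\sum_{a>r}\lambda_a^{N-2}$. Its denominator is at least
$Z_2/\lambda_1^2\ge(1-6N\delta)\lambda_1^{N-2}$. This proves
(\ref{eq:omegaprime}) and Result 2.

As in Ref.~\cite{vc}, a R\'enyi entropy controls $\delta$. Let
$R=\tr\rho^\alpha$ with $0<\alpha<1$. Every discarded eigenvalue of $\rho$ is
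at most $(R/D)^{1/\alpha}$, so $\delta\le R\,(R/D)^{(1-\alpha)/\alpha}$. A
discarded weight of at most $\delta_0$ is therefore reached with
\begin{equation}\label{eq:renyiD}
D=\big\lceil\delta_0^{-\alpha/(1-\alpha)}R^{1/(1-\alpha)}\big\rceil .
\end{equation}

\section{Critical systems}
\label{sec:critical}

To prove Result 3 we write an imaginary time evolution as a symmetric TI MPS
of very large bond dimension and truncate it with Result 2. For infinite
chains this viewpoint was developed in Ref.~\cite{rams}. All our bounds will
be independent of the initial bond dimension.

\subsection{The initial tensor}

Put $\beta=\theta N$ and consider $e^{-\beta H_{IS}}|+\rangle^{\otimes N}$.
In the free-fermion solution~\cite{pfeuty}, this state and the ground state
factorize over two-level systems labelled by $k=\pi(2j+1)/N\in(0,\pi)$. The
level splitting is $8\sin(k/2)$. In the initial product state the excited and
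ground amplitudes have a ratio of modulus $\tan[(\pi-k)/4]\le1$. As
$\sin(k/2)\ge(2j+1)/N$, the infidelity after the evolution is at most
\begin{equation}
\sum_{j\ge0}e^{-16\theta(2j+1)}\le\epsilon/16 .
\end{equation}

We approximate the evolution by $L$ symmetric Trotter steps of length
$\tau=\beta/L$, with the field terms on the outside. For fixed $N$ and
$\beta$ we may take $L$ as large as we like. In particular we make the
Trotter infidelity smaller than $\epsilon/16$. Define $K$ by
$\tanh K=e^{-2\tau}$ and abbreviate
\begin{equation}
\ch=\cosh2K=\coth2\tau,\qquad \sh=\sinh2K=1/\sinh2\tau .
\end{equation}
The $2\times2$ matrices $e^{\tau ss'}$ and
$\langle s|e^{\tau\sigma^x}|s'\rangle$, with $s,s'=\pm1$, are proportional to
$e^{K\sigma^x}$ and $e^{Kss'}$ respectively. Inserting the $\sigma^z$ basis
in every step therefore gives a TI MPS whose virtual space consists of $L$
spins. Up to a constant,
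\begin{equation}
A_i=F^{1/2}G_iF^{1/2},\qquad F=e^{K\sum_{l=1}^L\sigma^x_l},
\end{equation}
where $G_i$ is diagonal with entries
$\langle i|e^{\tau\sigma^x/2}|s_L\rangle\exp(K\sum_{l<L}s_ls_{l+1})$. These
matrices are real and symmetric. The sum over $i$ in $T$ joins the two
virtual spaces by one more bond of strength $K$. With the second space
written in reverse order,
\begin{equation}
T\propto e^{\frac K2\sum_l\sigma^x_l}\,
e^{K\sum_l\sigma^z_l\sigma^z_{l+1}}\,e^{\frac K2\sum_l\sigma^x_l}
\end{equation}
on an open chain of $2L$ spins, and $\rho$ belongs to its first half.

We use the standard Majorana description of this matrix~\cite{sml,pe}. On a
path of $4L$ points, let $J_1$ and $J_2$ be the adjacency matrices of the
bonds $(2l-1,2l)$ and $(2l,2l+1)$. Up to a diagonal change of phases, the
single-particle transfer matrix is
\begin{equation}
t=e^{KJ_1}e^{2KJ_2}e^{KJ_1}.
\end{equation}
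Its eigenvalues are $e^{\pm E_j}$ with $E_j\ge0$, and those of $T$ are
$\lambda_1\exp(-\sum_jn_jE_j)$ with $n_j\in\{0,1\}$. The state $T^N/Z$ is
Gaussian with covariance matrix $\phi(t)$, where
\begin{equation}
\phi(x)=\frac{x^N-1}{x^N+1}.
\end{equation}
Let $\Gamma$ be the upper left $2L\times2L$ block of $\phi(t)$, with
eigenvalues $\pm\nu_j$. Then $\rho$ is unitarily equivalent to a tensor
product of $L$ two-level states with probabilities $(1\pm\nu_j)/2$.

\subsection{Number of relevant eigenvalues}

Closing the path to a cycle changes $t$ by a matrix of rank two. On the cycle
the Fourier transform gives $\cosh E=\ch^2+\sh^2\cos(\pi l/L)$. After a shift
of $l$ this reads
\begin{equation}
\sinh(E/2)=\sh\,|\sin(\pi l/2L)|\ge\sh|l|/L,\qquad -L\le l<L .
\end{equation}
For large $L$ we have $L/\sh\le3\beta$. A perturbation of rank two changes
the number of eigenvalues in $[e^{-x},e^x]$ by at most four, so
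$\#\{j:E_j\le x\}\le3+6\beta\sinh(x/2)$. Integrating against $ye^{-yx}$ gives
\begin{equation}\label{eq:modes}
\sum_je^{-yE_j}\le3+4\beta/y\qquad(y\ge1).
\end{equation}

Choose an integer $q$ with $2\le q\le N-2$ and put $y=(N-2)/q$. Then
\begin{equation}
\sum_a(\lambda_a/\lambda_1)^y=\prod_j(1+e^{-yE_j})\le e^{9\theta q},
\end{equation}
and hence $(\lambda_a/\lambda_1)^{N-2}\le(e^{9\theta q}/a)^q$. For
$r=\lceil e^{20\theta q}\rceil$ it follows that
\begin{equation}\label{eq:tail}
\sum_{a>r}(\lambda_a/\lambda_1)^{N-2}\le e^{9\theta q^2}r^{1-q}
\le e^{-\theta q^2}.
\end{equation}

\subsection{The reduced density matrix}

The matrix $t$ commutes with the reflection of the path. In the even and odd
sectors it becomes
\begin{equation}
t_\pm=e^{KJ_1}e^{2K(J_2\pm uu^T)}e^{KJ_1},\qquad
t_+-t_-=2\sh\,vv^T,\qquad v=e^{KJ_1}u .
\end{equation}
Here $J_1$ and $J_2$ are restricted to the first $2L$ points, and $u$ is the
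last basis vector, so that $J_2u=0$. Since
$\Gamma=[\phi(t_+)+\phi(t_-)]/2$, we have
\begin{equation}\label{eq:split}
1-\Gamma^2=\Delta^2+\Theta,\qquad
\Delta=\frac{\phi(t_+)-\phi(t_-)}2,\qquad
\Theta=\frac12\sum_\pm\big[1-\phi(t_\pm)^2\big]\ge0 .
\end{equation}

We next reduce $\Delta$ to an explicit $N\times N$ matrix. Let $z=e^{ik}$ run
over the roots of $z^N=-1$, with $k=\pi(2j+1)/N$ and $0\le j<N$. Partial
fractions give $\phi(x)=1+\frac2N\sum_zz/(x-z)$. The Sherman--Morrison
formula then yields
\begin{equation}
\Delta=-\frac1N\sum_z\frac z{\mu(z)}\,x_zx_z^T,\qquad
x_z=(t_--z)^{-1}v,\qquad \mu(z)=\frac1{2\sh}+v^Tx_z .
\end{equation}
By the resolvent identity, $x_z^Tx_{z'}=[\mu(z)-\mu(z')]/(z-z')$. The nonzero
eigenvalues of $\Delta$ are therefore those of the matrix with entries
\begin{equation}\label{eq:loewner}
-\frac z{N\mu(z)}\,\frac{\mu(z)-\mu(z')}{z-z'},
\end{equation}
with a derivative on the diagonal.

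The number $v^Tx_z$ is the last diagonal entry of the inverse of the
tridiagonal matrix $e^{2K(J_2-uu^T)}-ze^{-2KJ_1}$. In Gaussian elimination
from the first row, write the pivots at the points $2l-1$ and $2l$ as
$w_l-z\ch$ and $\ch+w_l'$, and the last pivot as $e^{-2K}+w_L'$. The
off-diagonal entries alternate between $z\sh$ and $\sh$, which gives
\begin{equation}\label{eq:moebius}
w_1=1,\qquad w_l'=-z\,\mathcal M(-w_l/z),\qquad
w_{l+1}=\mathcal M(w_l'),\qquad \mathcal M(w)=\frac{1+\ch w}{\ch+w}.
\end{equation}
The map $\mathcal M$ preserves the unit circle. For $|z|=1$ all $w_l$ and
$w_l'$ thus have modulus one, no pivot vanishes, and
\begin{equation}
\mu(z)=\frac1{2\sh}+\frac1{e^{-2K}+w_L'}
=\frac{e^{2K}}{2\sh}\,e^{-i\varphi(k)},\qquad
e^{i\varphi(k)}=\frac{w_L'+e^{-2K}}{1+e^{-2K}w_L'},
\end{equation}
with real $\varphi(k)$. As $|\mu|$ is constant, a diagonal similarity turns
(\ref{eq:loewner}) into the real symmetric matrix
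\begin{equation}\label{eq:K}
\mathcal K_{kk'}=\frac{\sin[(\varphi(k)-\varphi(k'))/2]}{N\sin[(k-k')/2]},
\qquad \mathcal K_{kk}=\frac{\varphi'(k)}N .
\end{equation}

It remains to find $\varphi$ for large $L$. On $w=e^{i\chi}$ the map
$\mathcal M$ multiplies $\tan(\chi/2)$ by $(\ch-1)/(\ch+1)=e^{-4\tau}$. It is
the flow of $\dot\chi=-4\sin\chi$ for a time $\tau$. Hence
(\ref{eq:moebius}) is a Trotter product for
\begin{equation}
\dot\chi=-4\sin\chi-4\sin(\chi-k+\pi)
=-8\sin(k/2)\,\sin\Big(\chi-\frac{k-\pi}2\Big),\qquad \chi(0)=0 .
\end{equation}
For $L\to\infty$ we have $e^{-2K}\to0$, and $\varphi(k)$ tends to
$\chi(\beta)$, that is, to
\begin{equation}\label{eq:phi}
\frac{k-\pi}2+\vartheta(k),\qquad
\tan\frac{\vartheta(k)}2=e^{-8\beta\sin(k/2)}\tan\frac{\pi-k}4 .
\end{equation}
The derivatives converge as well, since the $2\times2$ matrices of these
M\"obius maps are analytic in $z$ and their product converges locally
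uniformly. From now on $\mathcal K$ denotes (\ref{eq:K}) evaluated with
(\ref{eq:phi}). Its size does not depend on $L$, so we can make the
difference from the finite-$L$ matrix smaller than $e^{-N}$ in norm.

\subsection{R\'enyi entropy}

Fix $\alpha=1/(1+\sqrt{24})$. Recall that $\|\cdot\|_\alpha^\alpha$ is
subadditive for $\alpha\le1$. We call a matrix \emph{small} if
$\|X\|_\alpha^\alpha\le C\theta$. By (\ref{eq:split}), the numbers
$\sqrt{1-\nu_j^2}$, each taken twice, are the singular values of the block
row $(\Delta\;\;\Theta^{1/2})$. We will show that, up to isometries and small
matrices, this row consists of two copies of the Hilbert matrix
\begin{equation}
\mathcal H=\Big[\frac1{\pi(j+j'+1)}\Big]_{0\le j,j'<N/2}.
\end{equation}

\emph{i)} The matrix $\Theta^{1/2}$ is small. Indeed, $\alpha N/2\ge1$, and
subadditivity and (\ref{eq:modes}) give
\begin{equation}
\tr\Theta^{\alpha/2}\le2\sum_j\sech^\alpha(NE_j/2)
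\le4\sum_je^{-\alpha NE_j/2}\le C\theta .
\end{equation}
The finite-$L$ correction to $\mathcal K$ is small too, because
$Ne^{-\alpha N}\le C$.

\emph{ii)} Let $\mathcal K_0$ be $\mathcal K$ with $\vartheta$ set to zero.
Then $\mathcal K-\mathcal K_0$ is small. To see this, put
$\bar\jmath=\min(j,N-1-j)$. From (\ref{eq:phi}), both $|\vartheta(k)|$ and
$|\vartheta'(k)|/N$ are at most
$(8\theta+1)e^{-8\theta(2\bar\jmath+1)}\le Ce^{-\bar\jmath}$. This settles the
diagonal. The other entries are at most
$(|\vartheta(k)|+|\vartheta(k')|)/[4\,\mathrm{dist}(j,j')]$ in modulus, with
the distance taken modulo $N$. The off-diagonal part is therefore a sum of
single rows and columns of norm at most $Ce^{-\bar\jmath}$, and the
$\alpha$th powers of these norms have a bounded sum.

\emph{iii)} Consider a block with at most $\ell$ rows and columns and entries
$\ell^{-1}g((j+j'+1)/\ell)$. Suppose that $g$ is a fixed function, analytic
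near a fixed compact interval that contains the arguments. Polynomials of
degree $q$ approximate $g$ with an error exponentially small in $q$, and they
produce blocks of rank at most $q+1$. The singular values thus decay
exponentially, uniformly in $\ell$, and $\|\cdot\|_\alpha^\alpha\le C$.

We apply this twice. The entries of $\mathcal K_0$ are
$1/(2N\cos[\pi(j-j')/2N])$. After reversing the order of the columns they
become $N^{-1}g((j+j'+1)/N)$ with $g(y)=1/[2\sin(\pi y/2)]$. Split this
matrix into four equal blocks. The two off-diagonal blocks are small, since
$g$ is analytic on $[1/2,3/2]$. The upper left block differs from
$\mathcal H$ by a small matrix, since $g(y)-1/(\pi y)$ is analytic on
$[0,1]$. The lower right block is its mirror image. Second, a dyadic
partition according to $\max(j,j')$ splits $\mathcal H$ into $O(\ln N)$
blocks with $g(y)=1/(\pi y)$ on $[1/2,2]$. Hence
$\|\mathcal H\|_\alpha^\alpha\le C\ln N$.

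Now write $|\nu_j|=\tanh u_j$, and let $\mathcal N(u)$ be the number of $j$
with $u_j<u$. Then $2\mathcal N(u)$ counts the singular values of
$(\Delta\;\;\Theta^{1/2})$ above $\sech u$. Steps \emph{i)} to \emph{iii)}
give
\begin{equation}\label{eq:count1}
\mathcal N(u)\le Ce^{\alpha u}(\ln N+\theta).
\end{equation}
A theorem of Widom~\cite{widom}, in the normalization of Ref.~\cite{fedele},
states that for $0<x<1$ the number of eigenvalues of $\mathcal H$ above $x$
is $[\pi^{-2}\arcsech x+o(1)]\ln N$. A small matrix has at most
$C\theta x'^{-\alpha}$ singular values above any $x'>0$. We apply Weyl's
inequality, let $N\to\infty$ at fixed $\theta$, and then let $x'\to0$. This
gives
\begin{equation}\label{eq:count2}
\limsup_{N\to\infty}\frac{\mathcal N(u)}{\ln N}\le\frac u{\pi^2}.
\end{equation}

The product form of $\rho$ means that $\ln\tr\rho^\alpha=\sum_jf(u_j)$, with
\begin{equation}
f(u)=\ln(1+e^{-2\alpha u})-\alpha\ln(1+e^{-2u}),\qquad
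0\le-f'(u)\le2\alpha e^{-2\alpha u}.
\end{equation}
Thus $\ln\tr\rho^\alpha=-\int_0^\infty f'(u)\mathcal N(u)\,du$. By
(\ref{eq:count1}) this is at most $C(\ln N+\theta)$. The same estimate
provides an integrable majorant, so Fatou's lemma and (\ref{eq:count2}) give,
for fixed $\theta$,
\begin{equation}\label{eq:renyi}
\limsup_{N\to\infty}\frac{\ln\tr\rho^\alpha}{\ln N}
\le\frac1{\pi^2}\int_0^\infty f(u)\,du
=\frac1{24}\Big(\frac1\alpha-\alpha\Big).
\end{equation}
This is the conformal value~\cite{cc} for a \emph{single} cut with $c=1/2$,
although any interval of the physical ring has two cuts.

\subsection{Bond dimension and environment rank}

We apply Result 2 with $\delta\le\delta_0=\epsilon/(12N)$. The imaginary time
evolution, the Trotter step and the truncation then have infidelities at most
$\epsilon/16$, $\epsilon/16$ and $\epsilon/4$. The square root of the
infidelity obeys the triangle inequality, so the total is at most $\epsilon$.

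Inserting $\ln\tr\rho^\alpha\le C(\ln N+\theta)$ in (\ref{eq:renyiD}) gives
$D\le(N/\epsilon)^C$. For fixed $\epsilon$ we insert (\ref{eq:renyi})
instead and obtain
\begin{equation}
\limsup_{N\to\infty}\frac{\ln D}{\ln N}
\le\frac\alpha{1-\alpha}+\frac{1+\alpha}{24\alpha}
=\frac1{\sqrt{24}}+\frac{2+\sqrt{24}}{24}=\frac1{12}+\frac1{\sqrt6},
\end{equation}
which is (\ref{eq:D}).

Finally, (\ref{eq:omegaprime}) and (\ref{eq:tail}) bound the omitted weight
of the truncated MPS by $2e^{-\theta q^2}$ at
$r=\lceil e^{20\theta q}\rceil$. Take
$q=2+\lceil\sqrt{2\ln(1/\eta)/\theta}\,\rceil$, which is at most $N-2$ for
$\eta\ge e^{-N}$. The omitted weight is then below $\eta^2$ and $r$ satisfies
(\ref{eq:r}). This completes the proof of Result 3.

An infidelity $\epsilon$ changes the expectation value of any operator of
norm one by at most $2\sqrt\epsilon$. With $\epsilon$ an inverse power of
$N$, Result 3 therefore also shows that a polynomial bond dimension
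reproduces the algebraic decay of correlations at all distances on the ring,
as was seen numerically in Ref.~\cite{pvv}.

\section{Conclusions}
\label{sec:conclusions}

For real symmetric TI MPS with PBC, the energy and its gradient can be
computed with $O(r\sqrt N\ln(ND/\eta))$ applications of the transfer matrix.
The bound holds for every correlation length and every spectrum, and the
segment length $m$ of Ref.~\cite{pvv} no longer appears. The gain concerns
correlation lengths comparable to $N$. For very short correlation lengths the
cost of Ref.~\cite{pvv} is already independent of $N$. We have also shown
that symmetric tensors can be truncated on a ring with an error bound of the
same form as on an open chain. For the critical Ising ring this proves that
one tensor of bond dimension $N^{1/\kappa+o(1)}$, with an environment rank
independent of $N$, describes the ground state to any fixed fidelity.

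Several questions are not settled here. The cost (\ref{eq:total}) is that of
one gradient evaluation, and we do not bound the number of steps an optimizer
needs. At other tensors met during an optimization, (\ref{eq:r}) need not
hold, although the general choice $r=\lceil\eta^{-2}\rceil$ remains valid. We
have not proved that the exponent $1/\kappa$ is necessary, and we have not
studied rounding errors or tested the algorithm numerically. Results 1 and 2
apply equally to the Heisenberg chains of Ref.~\cite{pvv}, but an analogue of
Result 3 for them would require the estimates (\ref{eq:tail}) and
(\ref{eq:renyi}) in an interacting model.

\end{document}
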